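\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\title{Infinite ray connections in matings of unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every degree $d\geq 3$ we construct two polynomials of the form $z^d+c$, with locally connected Julia sets, whose mating has an infinite ray connection and no cyclic one. Their topological mating is not Hausdorff, although they lie in limbs whose hyperbolic centers are all geometrically mateable. As an application, we show that the length of ray connections in geometric matings has no bound in terms of the degree.
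\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $g$ be monic polynomials of degree $d\geq 2$ with connected and locally connected Julia sets. Add a circle at infinity to each dynamical plane, and glue the two disks by matching the angle $\theta$ with the angle $-\theta$. On the resulting sphere, $f$ and $g$ combine to a branched covering $F$, the \emph{formal mating}. It acts on the common circle, the \emph{equator}, as the map $\sigma:\theta\mapsto d\theta$ of $\T:=\R/\Z$. The external ray of angle $\theta$ of $f$ and the external ray of angle $-\theta$ of $g$ join up to a closed arc between the two Julia sets. We call this arc the \emph{ray} of angle $\theta$ of the mating.

A \emph{ray connection} of length $n$ is an arc made of $n$ rays. A \emph{cyclic ray connection} is a Jordan curve made of finitely many rays. An \emph{infinite ray connection} is a sequence of distinct rays whose initial segments are ray connections. The \emph{ray equivalence} is generated by declaring the points of each ray equivalent, and the quotient space is the \emph{topological mating}. The polynomials are \emph{geometrically mateable} if the quotient is a sphere and the induced map is conjugate to a rational map, conformally on the interiors of the filled Julia sets.

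By a criterion of Epstein, the topological mating is a sphere if there is no cyclic ray connection and the ray connections have bounded length. It is not a sphere if there is a cyclic or an infinite ray connection; see \cite[Proposition 4.12]{PM12}. For the \emph{unicritical} polynomials $f_c(z)=z^d+c$, cyclic connections are the only obstruction in the hyperbolic case. This is a theorem of Rees, Shishikura and Tan \cite{Re92,Sh00,Ta92}; see also \cite{Sha13} for its formulation in degree $d$.

\begin{thm}\label{thm:RST}
Let $f$ and $g$ be hyperbolic, postcritically finite, unicritical polynomials of the same degree. Suppose that no ray equivalence class contains both a cyclic ray connection and two distinct fixed points of $F$. Then $f$ and $g$ are geometrically mateable.
\end{thm}

In degree two, the hypothesis means that the parameters are not in conjugate limbs of the Mandelbrot set. The quadratic mating conjecture proposes the same criterion for all parameters with locally connected Julia sets; see \cite{Ju17}. We refer to \cite{BEK12,PM12} for the open problems on ray equivalence. We consider the following two.

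\begin{enumerate}
\item[(Q1)] Does the criterion above still guarantee a topological mating when the critical orbits are infinite? In particular, can an infinite ray connection appear in limbs that are free of the cyclic obstruction?
\item[(Q2)] Among geometrically mateable, postcritically finite polynomials of a fixed degree, is the length of ray connections bounded?
\end{enumerate}

When \cite{PM12} was written, no infinite ray connection was known. Jung \cite[Section 5]{Ju17} then found non-Hausdorff quadratic matings. His parameters are in conjugate limbs, and his connections are cyclic. Recently Loukidou \cite{Lo26} obtained infinite chains of rays from expanding Thurston maps that are not rational. On the positive side, Meyer \cite{Me09} bounded the classes for each of the matings that he constructed from expanding Thurston maps, and Jung \cite[Section 4]{Ju17} bounded the connections in explicit quadratic families. Sodr\'e \cite{So26} studies the ray connections of postcritically finite quadratic polynomials by means of automata.

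\subsection{Our results}
We answer both questions in every degree $d\geq 3$. Let $\M_d$ be the set of parameters $c$ for which the Julia set of $f_c$ is connected. A \emph{limb} of $\M_d$ is attached to the main hyperbolic component at a parameter where a fixed point has a primitive $\nu$-th root of unity as multiplier, with $\nu\geq 2$. We call $\nu$ the \emph{denominator} of the limb. If two limbs have different denominators, then Theorem \ref{thm:RST} applies to every pair of hyperbolic centers in them (Lemma \ref{lem:mateable}).

\begin{thm}[Main Theorem]\label{thm:main}
Let $d\geq 3$, and let $L$ and $L'$ be limbs of $\M_d$ with different denominators. There are $c\in L$ and $c'\in L'$ such that $f_c$ and $f_{c'}$ are non-renormalizable, have only repelling cycles and have locally connected Julia sets, and such that their mating has the following properties.
\begin{enumerate}
\item There is no cyclic ray connection.
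\item There is an infinite ray connection.
\item The ray equivalence is not closed. Hence the topological mating is not a Hausdorff space.
\end{enumerate}
The external angles of $c$ and $c'$ can be chosen in any prescribed open intervals of angles in the wakes of $L$ and $L'$.
\end{thm}

So the analogue of the quadratic mating conjecture for $z^d+c$ fails for every $d\geq 3$, and it fails already at the level of the quotient space. Stopping the construction after finitely many steps answers (Q2).

\begin{thm}\label{thm:long}
Let $d$, $L$ and $L'$ be as above. For every $n$ there are hyperbolic centers $c\in L$ and $c'\in L'$ such that $f_c$ and $f_{c'}$ are geometrically mateable and their mating has a ray connection made of $n$ periodic rays.
\end{thm}

Our method does not cover $d=2$; see Remark \ref{rmk:two}.

The main tool is Zeng's criterion \cite{Ze15}: rays with the same itinerary with respect to a critical portrait land together. It extends results of Bielefeld--Fisher--Hubbard \cite{BFH92}, Poirier \cite{Po09} and Kiwi \cite{Ki05}. In \cite[Section 6]{Ze15} the criterion is used to carry pairs of rays from one polynomial to another. We use it in the same spirit, to produce Cantor sets of ray connections that survive when both critical portraits move in small intervals. We then shrink the intervals so that the connections gain one more ray, using the two polynomials in turn. The plan of building an infinite object by alternating between two recurrent critical points goes back to the wandering triangles of Blokh and Oversteegen \cite{BO04}. The new ingredient is a finite configuration of inverse branches of $\sigma$ that reproduces itself after each step.

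\subsection{Outline of the paper}
Section \ref{sec:portraits} recalls the landing criterion and turns angles into polynomials. In Section \ref{sec:schemes} we define the configurations of inverse branches, which we call schemes, and construct a first one. Section \ref{sec:refine} contains the inductive step. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:long} in Section \ref{sec:long}.

\section{Critical portraits and mateability}\label{sec:portraits}

This section collects what we need about unicritical polynomials. The following facts can be found in \cite{EMS16}, which extends the quadratic theory of \cite{Mi00}. Let $L$ be a limb with denominator $\nu$, taken without its root.

\begin{enumerate}
\item[(F1)] Two parameter rays of period $\nu$ land at the root of $L$ and bound the \emph{wake} of $L$. The angles between them form an open arc $I_L$, and $0\notin\overline{I_L}$. For $c$ in the wake, $f_c$ has a repelling fixed point $\alpha$. The rays landing at $\alpha$ have period $\nu$, their angles do not depend on $c$, and they move continuously with $c$. The two rays with angles in $\partial I_L$ bound a sector $V_c$ at $\alpha$ that contains $c$.
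\item[(F2)] If $c\in L$ is a hyperbolic center, then the other $d-1$ fixed points of $f_c$ are the landing points of the $d-1$ fixed rays, one for each ray.
\item[(F3)] For each periodic angle $a\in I_L$ there is a hyperbolic center $c\in L$ such that the ray of angle $a$ supports the Fatou component of $c$ at a point fixed by the first return map. We call $c$ \emph{the center of angle $a$}.
\end{enumerate}

\begin{defi}[Itinerary and pair]
For $a\in\T$ put $\Theta_a:=\sigma^{-1}(a)$. This set cuts $\T$ into $d$ open arcs of length $1/d$. If the orbit of $\theta$ avoids $\Theta_a$, its \emph{$a$-itinerary} is the sequence of arcs that it visits. An \emph{$a$-pair} consists of two distinct angles whose $a$-itineraries are defined and equal.
\end{defi}

The next statement is the unicritical case of \cite[Theorem 1.2]{Ze15}. Under either hypothesis, $\Theta_a$ is a critical portrait of $f_c$ and there is no Siegel disk.

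\begin{thm}\label{thm:criterion}
Suppose that $c$ is the center of angle $a$, or that the Julia set of $f_c$ is locally connected and the ray of angle $a$ lands at $c$. Then the two rays of any $a$-pair land at the same point.
\end{thm}

Complex conjugation carries the ray of angle $\theta$ of $f_e$ to the ray of angle $-\theta$ of $f_{\bar e}$. It also permutes the limbs and preserves their denominators. We may therefore write the second polynomial as $f_{\bar e}$, and speak of \emph{the mating of $(c,e)$}. Two rays of this mating share an endpoint exactly when the rays with these angles land together for $f_c$ or for $f_e$. From now on $L$ and $L'$ denote the limbs of $c$ and $e$, and they have different denominators.

\begin{lem}\label{lem:mateable}
If $c\in L$ and $e\in L'$ are hyperbolic centers, then the mating of $(c,e)$ is geometric. In particular it has no cyclic ray connection.
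\end{lem}

\begin{proof}
Periodic rays that land together have the same period. By (F2), the class of a fixed ray is therefore a single ray. The only fixed points of $F$ outside these classes are the two $\alpha$-points. Their rays have different periods, so they lie in different classes. Thus Theorem \ref{thm:RST} applies. The last claim follows from Epstein's criterion.
\end{proof}

To pass from irrational angles to polynomials we use two more results.

\begin{enumerate}
\item[(F4)] (Kiwi \cite[Theorem 1]{Ki05}) Suppose that $a$ is not periodic and that its $a$-itinerary is not periodic. Let $c\in\M_d$ be an accumulation point of the parameter ray of angle $a$. Then all cycles of $f_c$ are repelling. Moreover, the angles of $\Theta_a$ are identified by the smallest closed equivalence relation that identifies rational rays landing together.
\item[(F5)] (Kahn--Lyubich \cite{KL09}) If $c\in\M_d$, all cycles of $f_c$ are repelling and $f_c$ is non-renormalizable, then the Julia set is locally connected.
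\end{enumerate}

Renormalization is meant in the sense of Douady and Hubbard, so a common point of two little Julia sets in a cycle cuts neither of them.

\begin{lem}\label{lem:realize}
Let $a\in I_L$. Let $J$ be an arc around $0$ that avoids $\Theta_a$, the arc $\overline{I_L}$ and the angles of the rays at $\alpha$. Suppose that
\begin{equation}\label{eq:return}
\text{for every $n\geq 1$ there is $k\geq 1$ with $\sigma^{kn}(a)\in J$.}
\end{equation}
Then there is $c\in L$ such that $f_c$ is non-renormalizable, has only repelling cycles and has a locally connected Julia set, and such that the ray of angle $a$ lands at $c$.
\end{lem}

\begin{proof}
Represent $a$ in $(0,1)$. The component of $\T\setminus\Theta_a$ containing $J$ is $\big(\frac{a-1}{d},\frac ad\big)$, and it does not contain $a$. By \eqref{eq:return}, neither $a$ nor its $a$-itinerary is periodic. Take $c$ as in (F4). It lies in the closure of the wake and is not parabolic, so $c\in L$.

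Assume first that the orbit of $c$ avoids $\alpha$. Suppose that $f_c$ is renormalizable with period $n\geq 2$, and let $K$ be the little filled Julia set containing $c$. If $\alpha\in K$, then $\alpha$ belongs to every little Julia set of the cycle. So in any case $K\setminus\{\alpha\}$ is connected, and hence lies in $V_c$. This gives $f_c^{kn}(c)\in V_c$ for all $k$.

Now choose $k$ as in \eqref{eq:return}. For $t$ on the parameter ray of angle $a$, the point $f_t^{kn}(t)$ lies on the dynamical ray of angle $\sigma^{kn}(a)\notin\overline{I_L}$, so it is outside $V_t$. Letting $t$ tend to $c$ gives $f_c^{kn}(c)\notin V_c$, a contradiction. Thus $f_c$ is non-renormalizable, and its Julia set is locally connected by (F5).

If the orbit of $c$ meets $\alpha$, then $f_c$ is postcritically finite and its Julia set is again locally connected. In both cases the relation of landing together is closed. By (F4), the rays with angles in $\Theta_a$ land at one point. They have the same image, so this point is $0$, and the ray of angle $a$ lands at $c$. Finally, the orbit of $a$ visits $J$ at arbitrarily late times, while the angles at $\alpha$ form an invariant set outside $J$. So the orbit of $c$ does not meet $\alpha$ after all.
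\end{proof}

\section{Schemes of inverse branches}\label{sec:schemes}

This section and the next concern only the map $\sigma$. We assume $d\geq 3$, and we regard real numbers as angles by reducing them modulo $1$.

\begin{defi}[Branch]
A \emph{branch} of depth $|W|=n\geq 1$ is a map $W(x)=(x+k)/d^n$ of $\R$, with $k\in\Z$. It is increasing, and $\sigma^n(W(x))=x$ in $\T$. We write compositions of branches as words. A branch $W$ \emph{ends with} a branch $p$ if $W=W'p$ for some branch $W'$. In that case $\sigma^{|W'|}(W(x))=p(x)$.
\end{defi}

Let $J$ be a closed interval of length less than $1/2$. For branches that map $J$ into itself, we write $U<V$ if $U(J)$ lies strictly to the left of $V(J)$. Words in branches with disjoint images are compared lexicographically. An infinite word $W_1W_2\cdots$ determines the point $\bigcap_r W_1\cdots W_r(J)$.

We say that $u$ and $v$ \emph{agree for $n$ steps} with respect to $a$ if $\sigma^i(u)$ and $\sigma^i(v)$ lie in the same component of $\T\setminus\Theta_a$ for $0\leq i<n$.

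\begin{defi}[Neutral branch, regular branch, link]\label{def:link}
Let $p$ be a branch, and let $U$ and $V$ be branches of depth $n$ that map $J$ into itself. Below, $s,x,y$ range over $J$, and ``agree'' means agree for $n$ steps with respect to the angle $p(s)$.
\begin{enumerate}
\item $U$ is \emph{$p$-neutral} if $U(x)$ and $U(y)$ always agree.
\item $U$ is \emph{$p$-regular} if $U(x)$ and $U(y)$ agree whenever $x$ and $y$ lie strictly on the same side of $s$.
\item $(U,V)$ is a \emph{$p$-link} if $U(x)$ and $V(y)$ agree whenever $x>s>y$.
\end{enumerate}
\end{defi}

The model for a link is a pair of consecutive angles of $\Theta_{p(s)}$. A point just after the first of them and a point just before the second lie in the same arc. All our verifications use the following test.

\begin{lem}\label{lem:test}
Let $u=U_1\cdots U_r(x)$ and $v=V_1\cdots V_r(y)$, where $x,y\in J$, all branches map $J$ into itself, and $|U_i|=|V_i|$. Let $u_i=U_{i+1}\cdots U_r(x)$ and $v_i=V_{i+1}\cdots V_r(y)$ be the \emph{tails}, and let $s\in J$. Suppose that for each $i$ one of the following holds:
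\begin{enumerate}
\item $U_i=V_i$ is $p$-neutral;
\item $U_i=V_i$ is $p$-regular, and $u_i,v_i$ lie strictly on the same side of $s$;
\item $(U_i,V_i)$ is a $p$-link and $u_i>s>v_i$, or $(V_i,U_i)$ is a $p$-link and $v_i>s>u_i$.
\end{enumerate}
Then $u$ and $v$ agree for $|U_1\cdots U_r|$ steps with respect to $p(s)$. For infinite words, $u$ and $v$ have the same $p(s)$-itinerary.
\end{lem}

\begin{proof}
After $|U_1\cdots U_{i-1}|$ steps the two angles are $U_i(u_i)$ and $V_i(v_i)$. These agree for $|U_i|$ steps by Definition \ref{def:link}.
\end{proof}

\begin{defi}[Scheme]\label{def:scheme}
A \emph{scheme} $\Sigma$ consists of an interval $J$, two branches $p$ and $q$, and \emph{letters}
\[S,\qquad C,\qquad A_0,\dots,A_{d-1},\qquad P_0,\dots,P_{d-1}.\]
The letters are branches that map $J$ into itself, and their indices are read modulo $d$. We write $A:=A_{d-1}$, and we require the following.
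\begin{enumerate}
\item[(S1)] Any two letters are equal or have disjoint images. The letter $S$ is larger than all the others, and
\[C<P_0<P_1<\dots<P_{d-1},\qquad P_1=A_0<A_1<\dots<A_{d-1}.\]
\item[(S2)] Every letter is $p$-regular and $q$-regular.
\item[(S3)] All $(A_j,A_{j+1})$ and $(C,P_0)$ are $p$-links. All $(P_j,P_{j+1})$ are $q$-links.
\item[(S4)] Each $A_j$ ends with $p$, and each $P_j$ ends with $q$.
\item[(S5)] The depths $|S|$ and $|A|$ are coprime.
\end{enumerate}
We denote by $\Omega(\Sigma)$ the Cantor set of points given by infinite words in $S$ and $A$.
\end{defi}

The intervals $p(J)$ and $q(J)$ will contain the external angles of the two polynomials. By (S3), all letters other than $S$ have the same depth.

\begin{prop}\label{prop:first}
Let $I$ and $I'$ be open arcs of $\T$. For all sufficiently small $\epsilon>0$ there is a scheme with $J=[-\epsilon,\epsilon]$, $p(J)\subset I$ and $q(J)\subset I'$, such that $J$ avoids $\Theta_a$ for every $a\in p(J)\cup q(J)$.
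\end{prop}

\begin{proof}
For a large $h$, choose distinct angles $a_0=k_a/d^h\in I$ and $b_0=k_b/d^h\in I'$, where $1<k_a,k_b<d^h$ are not divisible by $d$. Put $p_*(x)=a_0+d^{-h}x$ and $q_*(x)=b_0+d^{-h}x$. Let $y_0<\dots<y_{d-1}$ be the lifts of $\Theta_{a_0}$ in $(a_0-1,a_0)$, and let $z_0<\dots<z_{d-1}$ be the lifts of $\Theta_{b_0}$ in $(b_0-1,b_0)$. For an integer $k$ define the branches
\[X_j(x)=d^{-k}(y_j+d^{-h-1}x),\qquad Z_j(x)=d^{-k}(z_j+d^{-h-1}x),\qquad N(x)=d^{-k}(1+x).\]
Each $X_j$ ends with $p_*$ and each $Z_j$ ends with $q_*$. Their depth is $k+h+1$, and $|N|=k$.

Let $\Lambda\subset\T$ be the compact set consisting of the orbits of $a_0$ and $b_0$ and the points $d^{-i}$, $d^{-i}y_j$, $d^{-i}z_j$ with $i\geq 1$. It contains $0$. The angles of $\Theta_{a_0}\cup\Theta_{b_0}$ first reach $0$ after exactly $h+1$ steps. The only point of $\Lambda$ that does so is $d^{-h-1}$, and its image is neither $a_0$ nor $b_0$. Hence $\Lambda$, $\Theta_{a_0}$ and $\Theta_{b_0}$ are pairwise disjoint.

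Take $\epsilon$ small compared with the distances between these three sets, and with the distances between the numbers $y_j$, $z_j$ and $1$. We also require $p_*(J)\subset I$ and $q_*(J)\subset I'$. Then take a prime $k>5(h+1)$ with $2d^{-k}<\epsilon$. The branches $X_j$, $Z_j$, $N$ now map $J$ to pairwise disjoint subintervals of $J$. The $X_j$ increase with $j$, so do the $Z_j$, and $N$ is the largest of all.

For $0\leq i<|X_j|$, the interval $\sigma^i(X_j(J))$ is shorter than $J$. It is centered at a point of $\Lambda$, except for $i=k$, when it is centered at $y_j$. So $X_j$ is $q_*$-neutral. For $i<k$ the center lies in $\big(\frac{a_0-1}{d},\frac{a_0}{d}\big)$, and for $i>k$ it does not depend on $j$. For $i=k$ the image of $X_j(x)$ is $y_j+d^{-h-1}x$, while $\Theta_{p_*(s)}$ consists of the angles $y_j+d^{-h-1}s$. It follows that $X_j$ is $p_*$-regular and that $(X_j,X_{j+1})$ is a $p_*$-link for every $j$ modulo $d$. In the same way, $Z_j$ is $p_*$-neutral and $q_*$-regular, and $(Z_j,Z_{j+1})$ is a $q_*$-link. The branch $N$ is neutral for both $p_*$ and $q_*$.

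Put $\pi_*=Z_1X_0N$, and define
\begin{gather*}
p=p_*\pi_*,\qquad q=q_*X_1\pi_*,\qquad S=N,\qquad C=X_0Z_0X_0\pi_*,\qquad P_j=X_0Z_jX_1\pi_*,\\
A_{j-1}=X_0Z_1X_j\pi_*\quad(1\leq j\leq d-1),\qquad A_{d-1}=X_1Z_1X_0\pi_*.
\end{gather*}
Conditions (S1) and (S4) can be read off from these words. Since $|A|=5(k+h+1)+k$, condition (S5) holds. For (S2) and (S3) we use Lemma \ref{lem:test}.

For $p$, the tails are compared with $\pi_*(s)$, and only the tails after a branch $X_j$ matter. Such a tail is $\pi_*(x)$, or it lies in one of the intervals $N(J)$ and $Z_iX_j\pi_*(J)$. These intervals are disjoint from $\pi_*(J)$, so all letters are $p$-regular. The interval $Z_1X_j\pi_*(J)$ lies to the left of $\pi_*(J)$ for $j=0$, and to the right for $j\geq 1$. Accordingly, it is preceded by $X_1$ in the first case and by $X_0$ in the second. As $(X_0,X_1)$ and $(X_j,X_{j+1})$ are $p_*$-links, $(A_{j-1},A_j)$ is a $p$-link. The words $C$ and $P_0$ differ only by the link $(X_0,X_1)$ in front of $\pi_*$, and their tails after the first branch both lie in $Z_0(J)$. So $(C,P_0)$ is a $p$-link.

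For $q$, the tails are compared with $X_1\pi_*(s)$, and only the tails after a branch $Z_j$ matter. Such a tail is $X_1\pi_*(x)$, or it lies in some $X_i(J)$ with $i\neq 1$. So all letters are $q$-regular. The words $P_j$ and $P_{j+1}$ differ only by the link $(Z_j,Z_{j+1})$ in front of $X_1\pi_*$. So they form a $q$-link.

The last assertion holds because $0\in\Lambda$.
\end{proof}

\section{Refinement of a scheme}\label{sec:refine}

In this section we derive from a scheme $\Sigma$ a new scheme $\Sigma'$, in which the roles of the two angles are exchanged. Each point of $\Omega(\Sigma')$ will form a pair with a point of $\Omega(\Sigma)$ (Lemma \ref{lem:pair}).

A \emph{syllable} is a word consisting of $S$ followed by one or more letters other than $S$. We use the syllables
\begin{gather*}
B_1=SA_0,\qquad B_2=SAA_0,\qquad B_3=SAAA_0,\\
E_j=SAP_j,\qquad G_j=SA_j,\qquad H=SAC.
\end{gather*}
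Note that $E_1=B_2$ and $G_0=B_1$. By (S1),
\begin{equation}\label{eq:order}
B_1<B_2<B_3,\qquad H<E_0<E_1<\dots<E_{d-1},\qquad G_0<\dots<G_{d-1}.
\end{equation}
Put
\[\pi=B_1B_3B_2,\qquad \rho=B_3E_2\pi,\qquad J'=B_2(J),\qquad p'=q\pi,\qquad q'=p\rho.\]
The new letters other than $S'$ are
\begin{align*}
A'_{j-2}&=B_2\,E_0\,B_1\,B_3\,E_j\,\pi &&(2\leq j\leq d-1),\\
A'_{j-2}&=B_2\,E_1\,B_1\,B_3\,E_j\,\pi &&(j=0,1),\\
P'_{j+1}&=B_2\,E_0\,G_j\,B_3\,E_2\,\pi &&(0\leq j\leq d-2),\\
P'_0&=B_2\,H\,G_{d-1}\,B_3\,E_2\,\pi,\\
C'&=B_2\,H\,G_{d-1}\,B_3\,E_1\,\pi.
\end{align*}
In particular $A'=A'_{d-1}=B_2B_2\pi\pi$ and $A'_0=P'_1$.

The last letter depends on an integer $\ell\geq 1$. The depths $|B_2|=|S|+2|A|$ and $|B_3B_2|=2|S|+5|A|$ are coprime by (S5). So there is a word $w=(B_3B_2)^iB_2^j$, with $i\geq 1$, whose depth is congruent to $1$ modulo $\ell|A'|$. We set
\[S'=B_2\,w^k\,\pi,\]
where $k\geq\ell$ is chosen so that $|S'|\equiv 1$ modulo $|A'|$. We call the resulting data $\Sigma'$ the \emph{$\ell$-refinement} of $\Sigma$.

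\subsection{The refinement is a scheme}
For $s',t'\in J'$ we write $s=\rho(s')$ and $t=\pi(t')$, so that $q'(s')=p(s)$ and $p'(t')=q(t)$. In terms of letters,
\begin{equation}\label{eq:st}
s\in SAAA_0\,SAP_2(J),\qquad t\in SA_0(J).
\end{equation}
A tail that starts inside a syllable begins with a letter other than $S$, so it lies to the left of both $s$ and $t$. At such places the two words that we compare will always have the same letter, and condition (2) of Lemma \ref{lem:test} holds. Therefore \emph{only the last letters of syllables need to be checked}.

\begin{lem}\label{lem:suffix}
Let $W$ be a new letter. Let $W^*$ be obtained from $W$ by deleting one or more initial syllables, possibly all of them. Then
\begin{enumerate}
\item either $W^*=\pi$, or $W^*(J')$ is disjoint from $\pi(J')$;
\item either $W^*=\rho$, or $W^*(J')$ is disjoint from $\rho(J')$.
\end{enumerate}
\end{lem}

\begin{proof}
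Recall that $J'=B_2(J)$.

(1) The points of $\pi(J')$ begin with $B_1B_3B_2B_2$. The syllable $B_1$ occurs in $W$ only at the start of the final $\pi$, and possibly in the third place. In the latter case $W^*=B_1B_3E_j\pi$. Its fourth syllable is $B_1$ and not $B_2$, so the intervals are disjoint.

(2) The points of $\rho(J')$ begin with $B_3E_2$. Inside $\pi$ and $w$, the syllable $B_3$ is followed by $E_1$. Its only other occurrence is in the final segment $B_3E_j\pi$. This segment equals $\rho$ if $j=2$, and otherwise it differs from $\rho$ in the second syllable.
\end{proof}

\begin{prop}\label{prop:refine}
The refinement $\Sigma'$ is a scheme.
\end{prop}

\begin{proof}
Every new letter begins with $B_2$, so it maps $J'$ into itself.

(S1) The new letters other than $S'$ have eight syllables, and each syllable is followed by $S$. So two of them are equal or have disjoint images. Their second syllables are $H$, $E_0$ or $E_1$. These are smaller than the second syllable $B_3$ of $S'$, so $S'$ is the largest letter. The remaining inequalities follow from \eqref{eq:order} by reading the second, third and fifth syllables.

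(S2) Let $x,y\in J'$ lie on the same side of $t'$. By Lemma \ref{lem:suffix}(1), the tails of $W(x)$ and $W(y)$ after any syllable lie on the same side of $t$. The old letters are $q$-regular, so $W$ is $p'$-regular by Lemma \ref{lem:test}. Lemma \ref{lem:suffix}(2) shows in the same way that $W$ is $q'$-regular.

(S3) There are three kinds of links.

\emph{The pair $(A'_{j-2},A'_{j-1})$.} Let $x>t'>y$. We compare $A'_{j-2}(x)$ with $A'_{j-1}(y)$, with respect to $q(t)$.
\begin{itemize}
\item The syllables of the final $\pi$ satisfy condition (2) of Lemma \ref{lem:test}, by Lemma \ref{lem:suffix}(1).
\item After the fifth syllable the tails are $\pi(x)>t>\pi(y)$. The last letters of this syllable form the $q$-link $(P_j,P_{j+1})$.
\item After the first, third and fourth syllables, both tails begin with $SA$. They lie to the right of $t$ by \eqref{eq:st}.
\item After the second syllable the tails lie in intervals $B_1B_3E_i\pi(J')$. We have $t=B_1B_3E_1(t')$, and $t'\in B_2(J)$ lies to the right of $\pi(J')\subset B_1(J)$. So the interval is to the left of $t$ for $i=0,1$, and to the right for $2\leq i\leq d-1$. The preceding letter is $P_1$ in the first case and $P_0$ in the second. Hence either the two letters coincide and the tails are on the same side, or we have the $q$-link $(P_0,P_1)$ with its tails in the required order.
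\end{itemize}

\emph{The pair $(P'_{j+1},P'_{j+2})$.} Let $x>s'>y$. We compare $P'_{j+1}(x)$ with $P'_{j+2}(y)$, with respect to $p(s)$.
\begin{itemize}
\item The syllables of the final $\rho$ satisfy condition (2), by Lemma \ref{lem:suffix}(2).
\item After the third syllable the tails are $\rho(x)>s>\rho(y)$. The last letters of this syllable form the $p$-link $(A_j,A_{j+1})$.
\item After the second syllable the tails lie in intervals $G_i\rho(J')$. For $i\leq d-2$ such an interval begins with $SA_i$ and is to the left of $s$. For $i=d-1$ it begins with $SAS$ and is to the right of $s$. The preceding letter is $P_0$ in the first case and $C$ in the second, and $(C,P_0)$ is a $p$-link.
\item After the first syllable the tails begin with $SAP_0$ or $SAC$. Since $C<P_0<A$, both lie to the left of $s$.
\end{itemize}

\emph{The pair $(C',P'_0)$.} Let $x>t'>y$. The two words differ only by the $q$-link $(P_1,P_2)$ at the end of the fifth syllable, where the tails are $\pi(x)>t>\pi(y)$. The final $\pi$ is handled as before. After each of the first four syllables, both tails begin with $SA$ and lie to the right of $t$.

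(S4) The letter $A'_{j-2}$ ends with $P_j\pi$, hence with $q\pi=p'$. The letter $P'_{j+1}$ ends with $A_j\rho$, hence with $p\rho=q'$.

(S5) This holds by the choice of $k$.
\end{proof}

\subsection{The new pairs}
A point $y\in\Omega(\Sigma')$ has a unique expansion in $S'$ and $A'$. This gives an infinite word in $B_1,B_2,B_3$, in which $B_3$ is always followed by $B_2$. Replace the last letter $A_0$ of every syllable by $A$. The result is a word in $S$ and $A$, and we denote the corresponding point by $\varphi(y)$. The map $\varphi:\Omega(\Sigma')\to\Omega(\Sigma)$ is continuous.

\begin{lem}\label{lem:pair}
Let $y\in\Omega(\Sigma')$, $x=\varphi(y)$ and $s\in\rho(J')$. At the start of every syllable, the tails $x_*$ and $y_*$ of $x$ and $y$ satisfy $x_*>s>y_*$. The angles $x$ and $y$ form a $p(s)$-pair. The distance in $\T$ between $\sigma^n(x)$ and $\sigma^n(y)$ has a positive lower bound independent of $n$ and $y$.
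\end{lem}

\begin{proof}
According to the syllable that comes next, the tails begin as follows:
\[
\begin{array}{c|l|l}
 & x_* & y_*\\ \hline
B_1 & SA\,S & SA_0\\
B_2 & SAA\,S & SAA_0\\
B_3 & SAAA & SAAA_0\,SAP_1
\end{array}
\]
Comparing with \eqref{eq:st} gives $x_*>s>y_*$ in each row. The last letters of each syllable form the $p$-link $(A_{d-1},A_0)$. So $x$ and $y$ have the same $p(s)$-itinerary by Lemma \ref{lem:test}.

The interval $\rho(J')$ lies between $y_*$ and $x_*$, and syllables have bounded depth. Since $\sigma$ is $d$-Lipschitz, the lower bound follows.
\end{proof}

\subsection{Infinitely many refinements}
Let $\Sigma_0$ be given by Proposition \ref{prop:first}, and let $\Sigma_{m+1}$ be the $m!$-refinement of $\Sigma_m$. We attach the index $m$ to the data of $\Sigma_m$, and write $\Omega_m=\Omega(\Sigma_m)$ and $\varphi_m:\Omega_{m+1}\to\Omega_m$. Put
\[
(I_m,I'_m)=\begin{cases}(p_m(J_m),\,q_m(J_m))&\text{if $m$ is even,}\\ (q_m(J_m),\,p_m(J_m))&\text{if $m$ is odd.}\end{cases}
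\]
Both sequences of intervals are nested, and their lengths tend to zero. They shrink to angles $a\in I$ and $b\in I'$.

\begin{prop}\label{prop:limit}
The following hold.
\begin{enumerate}
\item Let $y\in\Omega_{m+1}$. If $m$ is even, then $y$ and $\varphi_m(y)$ form an $a'$-pair for every $a'\in I_{m+1}$. If $m$ is odd, they form a $b'$-pair for every $b'\in I'_{m+1}$.
\item If $m$ is even, then the orbit of every $y\in\Omega_{m+1}$ meets $I_m$.
\item Each of $a$ and $b$ lies strictly between the members of arbitrarily short $a$-pairs, and also of arbitrarily short $b$-pairs.
\item Both $a$ and $b$ satisfy \eqref{eq:return} with $J=J_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This is Lemma \ref{lem:pair}, since $q_{m+1}(J_{m+1})=p_m\rho_m(J_{m+1})$.

For (2) and (3), fix $m$ and write $\Sigma,\Sigma',\Sigma''$ for $\Sigma_m,\Sigma_{m+1},\Sigma_{m+2}$. Let $\theta=a$ and $\theta^*=b$ if $m$ is even, and the other way round if $m$ is odd. Then $\theta=p(s)$ with $s\in\rho(J')$.

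Take $y\in\Omega(\Sigma')$. The first syllables of $\varphi(y)$ and $y$ end with $A$ and $A_0$, and hence with $p$. So some iterate of this pair is $\big(p(x_*),p(y_*)\big)$, where $x_*>s>y_*$ by Lemma \ref{lem:pair}. This is a $\theta$-pair in $p(J)$ with $\theta$ strictly between its members. In particular (2) holds.

Next take $y\in\Omega(\Sigma'')$ beginning with $A''$, so that its first two syllables are $B'_2B'_2$. The first syllable of $y$ ends with $A'_0$, and the first syllable of its partner ends with $A'$. These two letters end with $A_0B_3E_2\pi$ and $A_0B_3E_1\pi$ respectively. As $A_0$ ends with $p$, some iterate of this $\theta^*$-pair consists of the points
\[pB_3E_1\pi(x_*)\quad\text{and}\quad pB_3E_2\pi(y_*),\qquad\text{with } x_*\in J',\ y_*\in B'_2(J').\]
On the other hand $\theta=q'(\tau)=pB_3E_2\pi(\tau)$ with $\tau\in\pi'(J'')\subset B'_1(J')$. Since $E_1<E_2$ and $B'_1<B'_2$, the angle $\theta$ lies strictly between the two points. Both of them lie in $p(J)$. Letting $m\to\infty$ along each parity proves (3).

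(4) Each of $a$ and $b$ has the form $r(\tau)$, where $r$ is $p_{m+1}$ or $q_{m+1}$. Here $\tau\in S_{m+1}(J_{m+1})$, because $\rho_{m+1}$ and $\pi_{m+1}$ begin with $S_{m+1}$. Recall that $S_{m+1}=B_2w^k\pi$. So the orbit lies in $J_m\subset J_0$ at the times $|r|+|B_2|+i|w|$ for $0\leq i\leq k$. As $|w|\equiv 1$ modulo $m!$ and $k\geq m!$, one of these times is a multiple of $m!$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $I\subset I_L$ and $I'\subset I_{L'}$ be open arcs. In Proposition \ref{prop:first}, take $\epsilon$ so small that $J_0$ avoids $\overline{I_L}$, $\overline{I_{L'}}$ and the angles at the $\alpha$-points of both limbs. Let $a\in I$ and $b\in I'$ be the angles constructed in Section \ref{sec:refine}. They are distinct, since the two wakes are disjoint.

By Proposition \ref{prop:limit}(4) and Lemma \ref{lem:realize}, there are $c\in L$ and $e\in L'$ with external angles $a$ and $b$, such that $f_c$ and $f_e$ are non-renormalizable, have only repelling cycles and have locally connected Julia sets. By Theorem \ref{thm:criterion}, $a$-pairs land together for $f_c$ and $b$-pairs land together for $f_e$. We study the mating of $(c,e)$.

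\begin{lem}\label{lem:single}
The ray equivalence class of the ray of angle $a$ is this ray alone. The same holds for $b$.
\end{lem}

\begin{proof}
Let $f$ be $f_c$ or $f_e$. Only finitely many rays of $f$ land at any one point. For preperiodic points this holds because all cycles are repelling \cite{Mi06}, and for the other points it is proved in \cite{Ki02}; see also \cite[Theorem 1.1]{Ze15}.

Suppose that the rays of angles $a$ and $\theta\neq a$ land at a common point $z$. By Proposition \ref{prop:limit}(3), there are arbitrarily short pairs of angles around $a$ whose rays land together. All sufficiently short ones separate $a$ from $\theta$, so their rays also land at $z$. Then infinitely many rays land at $z$, a contradiction. The proof for $b$ is the same.
\end{proof}

The next proof starts from an observation used for Levy cycles in \cite{Re92,Ta92}: the injective image of a Jordan curve under a bicritical covering cannot separate the two critical values.

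\begin{prop}\label{prop:nocycle}
The mating of $(c,e)$ has no cyclic ray connection.
\end{prop}

\begin{proof}
The two critical values of $F$ are endpoints of the rays $a$ and $b$. By Lemma \ref{lem:single}, the class of each critical point is a star of $d$ rays. So no cyclic connection contains a critical point or a critical value. Hence $F$ maps every cyclic connection to a closed chain of rays without backtracking.

Suppose that cyclic connections exist, and let $\Gamma_0$ be one with the least number of rays. By minimality, every $\Gamma_n:=F^n(\Gamma_0)$ is a cyclic connection, and $F:\Gamma_n\to\Gamma_{n+1}$ is a homeomorphism. We call the angles of the rays of $\Gamma_n$ its \emph{vertices}.

For each of $f_c$ and $f_e$, the relation of landing together is closed. As the number of vertices is fixed, Lemma \ref{lem:single} gives the following property.
\begin{enumerate}
\item[($*$)] If one vertex of $\Gamma_n$ tends to $a$ along a subsequence, then all vertices do. The same holds for $b$.
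\end{enumerate}

If $\Gamma_{n+1}$ separated the critical values, its preimage would be a single Jordan curve covering it $d$ times. This is impossible. So for $n\geq 1$ one side $D_n$ of $\Gamma_n$ contains no critical value. Let $\lambda_n\in(0,1)$ be the length of the part of the equator in $D_n$. One of the two sides of $\Gamma_n$ is mapped homeomorphically onto $D_{n+1}$, and therefore
\begin{equation}\label{eq:tent}
\lambda_{n+1}=d\lambda_n\qquad\text{or}\qquad\lambda_{n+1}=d(1-\lambda_n).
\end{equation}

The rays $a$ and $b$ are disjoint from $\Gamma_n$ and end at the critical values, so they lie outside $D_n$. Thus each of $a$ and $b$ is within $1-\lambda_n$ of a vertex of $\Gamma_n$. By ($*$) we get $\inf_n(1-\lambda_n)>0$. Then \eqref{eq:tent} gives $\inf_n\lambda_n>0$. So the vertices of $\Gamma_n$ cannot all be close to one point. By ($*$) again, they stay at a definite distance from $a$ and $b$, and hence from $\Theta_a\cup\Theta_b$.

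Consider two consecutive vertices of $\Gamma_0$ whose rays land together for $f_c$. The orbit of the landing point avoids $0$, while the rays with angles in $\Theta_a$ land at $0$. So the two vertices form an $a$-pair. Their orbits keep away from $\Theta_a$, so they form an $a'$-pair for all $a'$ close to $a$. The same holds for $f_e$ and $b$.

Choose periodic angles $a'\in I$ and $b'\in I'$ close enough to $a$ and $b$. By Theorem \ref{thm:criterion}, the vertices of $\Gamma_0$ give a closed chain of rays without backtracking in the mating of the centers of angles $a'$ and $b'$. Such a chain contains a cyclic connection, contrary to Lemma \ref{lem:mateable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c$ and $c'=\bar e$ as above. Statement (1) is Proposition \ref{prop:nocycle}.

The sets $\Omega_m$ are compact and nonempty, and the maps $\varphi_m$ are continuous. So there is a sequence $\theta_m\in\Omega_m$ with $\varphi_m(\theta_{m+1})=\theta_m$ for all $m$. By Proposition \ref{prop:limit}(1), the angles $\theta_m$ and $\theta_{m+1}$ are distinct. Their rays land together for $f_c$ when $m$ is even, and for $f_e$ when $m$ is odd. The rays $\theta_0,\theta_1,\theta_2,\dots$ of the mating thus form a chain without backtracking. There is no cyclic connection, so this chain is an infinite ray connection. This proves (2).

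By Lemma \ref{lem:pair} there is $\delta>0$ such that $\sigma^n(\theta_0)$ and $\sigma^n(\theta_1)$ are at least $2\delta$ apart for all $n$. For each even $m$, Proposition \ref{prop:limit}(2) gives a time $n_m$ with $u_m:=\sigma^{n_m}(\theta_{m+1})\in I_m$. Then $u_m\to a$. One of $\sigma^{n_m}(\theta_0)$ and $\sigma^{n_m}(\theta_1)$, call it $v_m$, is at distance at least $\delta$ from $a$. The points $u_m$ and $v_m$ of the equator are ray equivalent. Along a subsequence, $v_m$ tends to some $v\neq a$. By Lemma \ref{lem:single}, $v$ is not ray equivalent to $a$. So the ray equivalence is not closed, and the quotient is not Hausdorff. This proves (3).
\end{proof}

\section{Long connections in geometric matings}\label{sec:long}

Each pair constructed in Section \ref{sec:refine} persists on a whole interval of angles. We now use this to return to hyperbolic polynomials.

\begin{proof}[Proof of Theorem \ref{thm:long}]
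Carry out the construction of Section \ref{sec:refine} with $I=I_L$ and $I'=I_{L'}$. Choose periodic angles $a'\in I_n$ and $b'\in I'_n$, and let $c\in L$ and $e\in L'$ be the centers with these angles. The mating of $(c,e)$ is geometric and has no cyclic connection, by Lemma \ref{lem:mateable}.

Let $\theta_n\in\Omega_n$ be the point $S_nS_nS_n\cdots$, and put $\theta_m=\varphi_m(\theta_{m+1})$ for $m<n$. All these points are given by periodic words, so they are periodic angles. By Proposition \ref{prop:limit}(1) and Theorem \ref{thm:criterion}, consecutive angles are distinct, and their rays land together for $f_c$ and $f_e$ in turn. Hence the rays $\theta_1,\dots,\theta_n$ form a ray connection of length $n$.
\end{proof}

\begin{rmk}\label{rmk:two}
The hypothesis $d\geq 3$ is used in the inequalities $P_0<P_1<P_2$. The refinement needs one link that leaves $P_1$ to the left and another that leaves it to the right. For $d=2$ both links lead to the same letter, and the construction breaks down. We make no claim about (Q1) or (Q2) in degree two. We also leave open whether a single topological mating can be a sphere and still have ray connections of unbounded finite length.
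\end{rmk}

\end{document}
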